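\documentclass{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thma}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}\newcommand{\EE}{\mathbb E}
\newcommand{\Tt}{\mathcal T}\newcommand{\Oo}{\mathcal O}\newcommand{\Dd}{\mathcal D}
\newcommand{\Hh}{\mathcal H}\newcommand{\Ee}{\mathcal E}\newcommand{\Uu}{\mathcal U}
\newcommand{\m}{\mathfrak m}\newcommand{\eps}{\epsilon}\newcommand{\vphi}{\varphi}
\newcommand{\dbar}{\bar\partial}\newcommand{\cl}{\mathsf c}\newcommand{\LL}{\mathsf L}
\newcommand{\fl}{\mathrm{fluct}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
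\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Dimers on Riemann surfaces: a short proof]{Dimers on Riemann surfaces:\\ a short route to the compactified free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Basok's theorem identifying the limit of dimer height fluctuations on a flat Riemann surface with conical singularities, closed or bordered, as a compactified free field with an explicit shift. The main discrete input is an energy inequality for t-embeddings, which comes from Minkowski's inequality for convex polygons. The limit law is then read off from the behaviour of the Kasteleyn determinant under gauge transformations. The argument also proves tightness, which was previously assumed in general and verified under genericity conditions.
\end{abstract}

\maketitle
\tableofcontents

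\section{Introduction}

Kenyon \cite{Ken00,Ken01} proved that domino height fluctuations in simply connected Temperleyan domains converge to the Gaussian free field. On a surface with handles or holes the height also has random periods. The expected limit is then the \emph{compactified free field}: a Gaussian free field plus an independent harmonic differential, which has a discrete Gaussian law on a shifted lattice. On the torus, the law of the periods was found by Boutillier and de Tili\`ere \cite{BdT09} and the whole field was treated by Dub\'edat \cite{Dub15}. On general surfaces, Berestycki, Laslier and Ray \cite{BLR1,BLR2} constructed a universal limit for Temperleyan graphs without describing its law.

Basok \cite{Bas23} identified the limit for graphs whose duals are t-embedded in a flat surface with cone angles $4\pi$. His Theorem~1 identifies it under a tightness hypothesis, and his Theorem~2 verifies that hypothesis in generic situations. This note gives a different and much shorter proof.

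\subsection*{Main results}
The precise statement is Theorem~\ref{thm:main}. In the language of \cite{Bas23} it gives the following.

\begin{thmA}
Let $(\Sigma^k,G^k)$ be any sequence of surfaces and adapted graphs as in \cite[Section~2.8]{Bas23}. Then the height fluctuations, tested against any finite family of smooth $1$-forms, have bounded second moments. They converge in law to the centered compactified free field $\m^{2\alpha_1}-\EE\m^{2\alpha_1}$, whose shift is $2\pi^{-1}\Im\alpha_1$.
\end{thmA}

This contains \cite[Theorem~1]{Bas23}, and needs no tightness, moment or genericity hypothesis. In particular it gives the identification for the Temperleyan graphs built in \cite[Section~2.5.3]{Bas23}. The construction of those examples, and the random walk properties that link them to \cite{BLR1,BLR2}, are separate matters which we neither use nor reprove.

\subsection*{Discussion of the proof}
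As in \cite{Dub15,Bas23}, we study the determinant of the Kasteleyn matrix twisted by a $1$-form. In \cite{Bas23} its variation is computed from a two-term expansion of the inverse matrix near the diagonal. This takes the regularity theory of \cite{CLR23}, Cauchy kernels on the plane and on a cone with power-law errors, a parametrix glued at three scales, and a boundary correction. The result is matched with the free field through theta functions and a bosonization identity. We replace all of this by three observations.

\begin{enumerate}
\item \emph{The Kasteleyn operator controls a Dirichlet energy} (Lemma~\ref{lem:energy}). The proof uses only Fourier series on an interval. Together with one explicit function near each cone point, this makes the inverse converge as a compact operator.
\item \emph{The increment of the logarithmic derivative of the determinant is a trace containing three inverses}, up to negligible terms (Proposition~\ref{prop:trace}). Such traces pass to the limit with no pointwise information on the inverse.
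\item \emph{The limit determinant is quasi-periodic under all circle-valued gauge transformations of its holomorphic half} (Proposition~\ref{prop:ward}). Those homotopic to a constant force the free field, and the others force the discrete Gaussian. A reflection symmetry then locates the shift.
\end{enumerate}

\subsection*{Relation to other works}
To our knowledge, \cite{Bas23} is the only earlier proof in this generality. Multiply connected planar domains and cylinders were later treated on particular lattices in \cite{Nic25,CD26,Li26}. In \cite{Bas25}, Basok identifies continuum height correlations on bordered surfaces. That argument starts from given limits of the inverse Kasteleyn matrix and uses a variation identity from \cite{Bas23}.

Several ideas below are borrowed. The use of families of Cauchy--Riemann operators is Dub\'edat's, after Quillen \cite{Qui85}. So is the function in Lemma~\ref{lem:cone}, which is built from discrete exponentials \cite{Ken02}; we estimate it along the Voronoi path of \cite{DFS90}. Lemma~\ref{lem:energy} extends the familiar relation between Dirichlet and conformal energies of discrete maps (see \cite{Mer08}), by means of Hurwitz's Fourier method for isoperimetric inequalities. Cubic traces of commutators with $\dbar$ come from Connes \cite{Con85}. Proposition~\ref{prop:ward} is a form of the chiral anomaly, and recovering Fourier coefficients from quasi-periodicity is the classical uniqueness argument for theta functions.

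\section{Background and formulation of main results}

\subsection{Flat surfaces and t-embeddings}
Let $\Sigma_0$ be a compact connected Riemann surface with $N=-\chi(\Sigma_0)\ge0$ marked interior points $p_j$. Put $\Sigma=\Sigma_0$ if $\partial\Sigma_0=\varnothing$. Otherwise let $\Sigma$ be the double of $\Sigma_0$, with involution $\sigma$. Give $\Sigma$ the flat conformal metric of unit area with cone angle $4\pi$ at the marked points and at their mirror images.

\emph{Multivalued} objects live on the universal cover of $\Sigma_0\smallsetminus\{p_j\}$. The metric is $|d\Tt|^2$ for a multivalued holomorphic function $\Tt$. Near $p_j$ we have $\Tt=z^2+\mathrm{const}$ in a holomorphic coordinate $z$.

Let $G$ be a bipartite graph cellularly embedded in $\Sigma$. We assume that its dual $G^*$ is \emph{t-embedded} \cite{CLR23,KLRR22}. This means that the faces of $G^*$ are convex polygons with angles less than $\pi$, the cone points are vertices, and at each vertex the black angles make up half of the total angle. A vertex of $G$ and its face in $G^*$ carry the same name. If $x_1x_2$ is dual to $wb$ and has $w$ on its left, put
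\[
K_\Tt(w,b)=\Tt(x_2)-\Tt(x_1).
\]

Let $G_0$ be the part of $G$ in $\Sigma_0\smallsetminus\partial\Sigma_0$, with colour classes $B$ and $W$. We assume that $G_0$ has a dimer cover, and we sample a cover $D$ with edge weights $|K_\Tt|$.

Fix real weights $K=\pm|K_\Tt|$ on $G$ whose alternating product around each face of degree $2n$ has sign $(-1)^{n+1}$; see (K) in Section~\ref{sec:tools}. By the angle condition, $K_\Tt$ obeys the same rule at regular vertices of $G^*$, and the opposite rule at cone points. Hence
\begin{equation}\label{eq:gauge}
K(w,b)=\eta_wK_\Tt(w,b)\eta_b
\end{equation}
for a multivalued unimodular function $\eta$ which changes sign around each cone point. The \emph{origami map} $\Oo$ is a primitive of the form equal to $\eta_w^2\,d\Tt$ on white faces and to $\bar\eta_b^2\,d\bar\Tt$ on black faces.

\subsection{Assumptions on the graphs}
We call $G$ \emph{$(\lambda,\delta)$-adapted} if the following hold.
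\begin{enumerate}
\item[(A1)] Edges of $G$ are smooth curves of length at most $\delta/\lambda$. Each face of $G^*$ has diameter at most $\delta/\lambda$ and lies within $\delta/\lambda$ of its vertex of $G$. Each black face contains a disc of radius $\lambda\delta$.
\item[(A2)] On every Euclidean disc of radius at most $\lambda$, the oscillation of $\Oo$ is at most $\delta/\lambda$.
\item[(A3)] Within distance $\lambda$ of a cone point, $G$ and $G^*$ are the preimages under $z\mapsto z^2$ of a planar isoradial graph and its dual. The rhombi have angles at least $\lambda$ and side in $[\lambda\delta,\delta/\lambda]$.
\item[(A4)] In the bordered case $G$ and $G^*$ are $\sigma$-invariant. The curve $\partial\Sigma_0$ consists of edges of $G$, avoids the vertices of $G^*$, and crosses edges of $G^*$ perpendicularly.
\end{enumerate}
The faces cut in half by $\partial\Sigma_0$ are called \emph{boundary faces}. Up to the value of $\lambda$, these conditions are part of those imposed in \cite[Sections~2.2 and~3.5]{Bas23}. We do not need the uniform bounds on the shape of white faces required there, nor the approximation condition (7) of \cite[Section~2.2.2]{Bas23}.

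\subsection{Height fluctuations and the compactified free field}
For a $1$-form $u$ write $u(wb)=\int_w^bu$. The differential of the centered height function acts on $u$ by
\[
M^\fl(u)=\sum_{wb\in D}u(wb)-\EE\sum_{wb\in D}u(wb).
\]
Integrals are over $\Sigma_0$ unless indicated. The Hodge star is complex linear, with $*dz=-i\,dz$, and $(u,v)=\int u\wedge*v$ for real forms.

Let $\Hh\cong H^1(\Sigma_0,\partial\Sigma_0;\RR)$ be the space of real harmonic $1$-forms vanishing along the boundary. Let $\Lambda\subset\Hh$ consist of those with integer integrals over loops and over paths between boundary points. By Poincar\'e--Lefschetz duality, the pairing $\int t\wedge\psi$ makes $*\Hh\cong H^1(\Sigma_0;\RR)$ dual to $\Hh$. The forms in $*\Hh$ with integer periods make up the lattice $\Lambda^*$ dual to $\Lambda$.

The \emph{compactified free field with shift $\psi_0\in\Hh$} is $\m=d\phi+\psi$, where $\phi$ and $\psi$ are independent. Here $\phi$ is the Gaussian free field with zero boundary values, normalized so that $(d\phi,df)$ has variance $\|df\|^2/\pi$ when $f|_{\partial\Sigma_0}=0$. The form $\psi$ takes values in $\psi_0+\Lambda$, with probabilities proportional to $e^{-\frac\pi2\|\psi\|^2}$.

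A boundary black face meets its two boundary white neighbours along parallel sides. By \eqref{eq:gauge}, $\eta_w^2$ is therefore constant along each lift of a boundary component; we denote this value by $\eta_\partial^2$. The \emph{shift of $G$} is the class $\psi_G\in\Hh/\Lambda$ such that, for some constant of integration, $\nu=\exp(2\pi i\int\psi_G)$ satisfies
\begin{equation}\label{eq:shift}
\nu\,\eta_w^2\,d\Tt\ \text{ is single-valued},\qquad \nu\,\eta_\partial^2\,d\Tt>0\ \text{ along the oriented boundary}.
\end{equation}
These conditions prescribe an element of $H^1(\Sigma_0,\partial\Sigma_0;\TT)=\Hh/\Lambda$, where $\TT$ is the unit circle. So $\psi_G$ exists and is unique. Section~\ref{sec:dict} checks that it is the shift of \cite{Bas23}.

\subsection{Formulation of the main result}\label{sec:main}
Let $\Sigma^k$ be surfaces as above. Identify them with $\Sigma$ by diffeomorphisms that respect the marked points and the involution. We assume that $\Sigma^k\to\Sigma$, in the sense that suitable holomorphic charts converge in $C^2$.

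The forms $d\Tt_k$ are holomorphic and have fixed $L^2$ norm, so they form a normal family. Any limit defines a flat metric of unit area with the given cone points. That metric is unique, because the logarithm of the ratio of two of them is harmonic. After normalization, $\Tt_k$ and the coordinates $z_k$ at the cone points therefore converge locally in $C^2$.

\begin{thma}\label{thm:main}
Let $G^k\subset\Sigma^k$ be $(\lambda,\delta_k)$-adapted, with $\delta_k\to0$ and $\psi_{G^k}\to\psi_0$ modulo $\Lambda$. Let $\m$ be the compactified free field with shift $\psi_0$. Then, for every smooth real $1$-form $u$ on $\Sigma_0$,
\[
\EE\exp M_k^\fl(u)\longrightarrow\EE\exp\int u\wedge(\m-\EE\m).
\]
Moreover, $\EE|M_k^\fl(u)|^2\le C\|u\|_{C^1}^2$ for all $k$ and all $C^1$ forms $u$.
\end{thma}

\subsection{Standard tools}\label{sec:tools}
Besides textbook analysis and Hodge theory, we use three facts.
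\begin{enumerate}
\item[(K)] On a closed oriented surface, a cellularly embedded bipartite graph with a dimer cover $D'$ admits signs as above. For any such signs, the sign of a cover $D$ in $\det K$ depends only on the homology class of $D-D'$ modulo $2$ \cite[Theorem~3.1 and formula~(2)]{CR07}.
\item[(P)] On a closed surface of genus $\mathrm g\ge1$, any two holomorphic line bundles of equal degree differ by a unitary flat bundle. Some bundle of degree $\mathrm g-1$ has no nonzero holomorphic section, since effective divisors of that degree depend on only $\mathrm g-1$ parameters \cite[Chapter~2]{GH}.
\item[(S)] Write $s_n$ for singular values and $\|\cdot\|_p$ for Schatten norms. The embedding $H^1\subset L^2$ on a triangle has $s_n=O(n^{-1/2})$. Schatten norms satisfy H\"older's inequality. There is an entire function $T\mapsto\det_3(1+T)$ on $\{\|T\|_3<\infty\}$ which vanishes exactly when $1+T$ has a kernel \cite{Sim05}.
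\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:discrete} contains the discrete estimates. Section~\ref{sec:dirac} introduces the limit operator, and Section~\ref{sec:inverse} proves convergence of the inverses. Section~\ref{sec:det} treats the determinant, and Section~\ref{sec:proof} concludes. We often drop the index $k$. Constants $c,C>0$ never depend on it.

\section{T-embeddings: energy and singular modes}\label{sec:discrete}

Fix a smooth conformal metric on $\Sigma_0$. In it, the mesh size near a point $y$ is of order
\[
\eps(y)=\delta\,(\delta+\dist(y,\{p_j\}))^{-1/2},
\]
where $\dist$ is the flat distance; if $N=0$, put $\eps=\delta$. Thus $\eps\le C\delta^{1/2}$, and $u(wb)=O(\eps(w))$ for every continuous form $u$. We use the norm $\|g\|^2=\sum_w\eps(w)^2|g(w)|^2$ on $\CC^W$ and the plain $\ell^2$ norm on $\CC^B$. Define $A:\CC^W\to\CC^B$ by
\[
(Ag)(b)=\delta^{-1}\sum_wg(w)K(w,b).
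\]

\subsection{The energy inequality}
A \emph{corner} $q=(b,x)$ is a black face $b$ together with one of its vertices $x\in\Sigma_0$. By (A1), its angle $\theta_q$ is at least $c$. Black angles sum to $\pi$ at a regular vertex, so also $\theta_q\le\pi-c$; by (A3) the same holds at cone points. Hence a set of diameter $O(\delta)$ contains $O(1)$ corners, all degrees are bounded, and $\sum_w\eps(w)^2\le C$.

Extend $g\in\CC^W$ by zero to the boundary white faces. For a corner $q$, define $F(q)=(F_+,F_-)\in\CC^2$ by
\begin{equation}\label{eq:corner}
g(w)=\bar\eta_wF_++\eta_wF_-\qquad\text{for both white faces $w$ flanking $q$}.
\end{equation}
The determinant of this system has modulus $2\sin\theta_q\ge c$. The component $F_+$ has the monodromy of $\eta_w$, and $F_-$ has that of $\bar\eta_w$. We call multivalued pairs with this monodromy \emph{sections}.

Two corners are \emph{neighbours} if they share their face or share a non-conical vertex. Put
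\[
\Ee(g)=\sum_{q,q'\text{ neighbours}}|F(q)-F(q')|^2 .
\]

\begin{lemma}\label{lem:energy}
There is a subspace $X\subset\CC^W$ of codimension at most $2N$ on which $\Ee(g)\le C\|Ag\|^2$.
\end{lemma}

\begin{proof}
For a function $h$ on an interval, put $Q(h)=\int(|h'|^2-|h|^2)$. Let $\rho(h)$ be the $L^2$ distance from $h$ to the span of $e^{\pm i\tau}$. To each corner attach
\[
h_q(\tau)=e^{-i\tau}F_+(q)+e^{i\tau}F_-(q).
\]
Then $Q(h_q)=0$ on every interval of length $\pi$.

Let $q=(b,x)$ be flanked by $w,w'$, in counterclockwise order along $\partial b$. Let $\tau_w\equiv\arg\eta_w$ modulo $\pi$. Since $K$ is real, \eqref{eq:gauge} gives $\tau_{w'}\equiv\tau_w+\theta_q$. Assign the arc $[\tau_w,\tau_w+\theta_q]$ to $x$, and the arc $[\tau_w+\theta_q-\pi,\tau_w]$ to $b$.

If $e^{i\tau}=\pm\eta_w$, then $h_q(\tau)=\pm g(w)$ for every corner $q$ flanked by $w$. So, after translating arcs by multiples of $\pi$, the functions $h_q$ on the arcs of $x$ join into a continuous function $h_x$. Those on the arcs of $b$ join into a continuous function $h_b$. Cancelling corner by corner, we get
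\begin{equation}\label{eq:null}
\sum_xQ(h_x)+\sum_bQ(h_b)=0 .
\end{equation}
We bound each term from below.

\emph{Regular vertices.} The function $h_x$ lives on an interval of length $\pi$ and has opposite values at its ends. It expands in $e^{in\tau}$ with $n$ odd, and $Q$ weights these modes by $n^2-1$. So $Q(h_x)\ge\rho(h_x)^2$.

\emph{Boundary black faces.} By (A4), the exterior angles on the side of $\Sigma_0$ sum to $\pi$, and $h_b$ vanishes at both ends. So again $Q(h_b)\ge\rho(h_b)^2$.

\emph{Cone points.} The interval has length $2\pi$. The end values are opposite because $\eta$ changes sign, so the frequencies lie in $\frac12+\ZZ$. Define $X$ by requiring the modes $\pm\frac12$ to vanish at every cone point. Then $Q(h_x)\ge0$ for $g\in X$.

\emph{Faces $b\in B$.} Here $h_b$ is $2\pi$-periodic. After a translation by $\pi$ if necessary, its junction points satisfy
\[
e^{i\tau_w}=\bar\eta_b\,\overline{K_\Tt(w,b)}/|K_\Tt(w,b)|=\eta_w\sgn K(w,b).
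\]
With $\ell_w=|K(w,b)|/\delta$, this gives $\sum_w\ell_wh_b(\tau_w)=(Ag)(b)$.

The numbers $e^{i\tau_w}$ are the outer normals of a reflected copy of the polygon $b/\delta$, which we place over the origin. Let $s$ be its support function and $a\ge c$ its area. Then $0\le s\le C$, and $s''+s$ is the sum of point masses $\ell_w$ at the points $\tau_w$. Hence
\[
\int(h_b's'-h_bs)=-(Ag)(b),\qquad Q(s)=-2a .
\]
Choose $t\in\CC$ so that $h=h_b-ts$ has mean zero. Then
\begin{align*}
\rho(h)^2\le Q(h)&=Q(h_b)+2\Re\big(\bar t\,(Ag)(b)\big)-2a|t|^2\\
&\le Q(h_b)+a^{-1}|(Ag)(b)|^2-a|t|^2 .
\end{align*}
Consequently $c\,\rho(h_b)^2\le Q(h_b)+C|(Ag)(b)|^2$.

Adding these bounds and using \eqref{eq:null}, the sum of $\rho^2$ over black faces and regular vertices is at most $C\|Ag\|^2$. Every arc has length at least $c$. So all corner values of a given face or vertex lie within $C\rho$ of one vector, and the lemma follows.
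\end{proof}

\subsection{Interpolation}

\begin{lemma}\label{lem:interp}
There is a linear map $I$ from $\CC^W$ to Lipschitz sections such that
\[
\|Ig\|_{L^2}\asymp\|g\|,\qquad \|d\,Ig\|^2_{L^2}\le C\Ee(g),\qquad \int_{\partial\Sigma_0}|(Ig)_++\eta_\partial^2(Ig)_-|^2\le C\delta\,\Ee(g).
\]
The value $Ig(y)$ is a bounded combination of corner values within distance $O(\delta)$ of $y$. The combination is convex unless $y$ is within $O(\delta)$ of a cone point.
\end{lemma}

\begin{proof}
Give each corner $q$ a disc of radius $c\delta$ inside its face and inside $\Sigma_0$, keeping these discs $c\delta$ apart. Choose $C/\delta$-Lipschitz functions $0\le\pi_q\le1$, equal to $1$ on the disc of $q$ and to $0$ on the other discs. We take each $\pi_q$ supported in a simply connected set of diameter $O(\delta)$ free of cone points. We require $\sum_q\pi_q=1$ only outside an $O(\delta)$-neighbourhood of the cone points. Set $Ig=\sum_q\pi_qF(q)$. The first estimate follows from \eqref{eq:corner}.

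Two corners at distance $O(\delta)$ are joined by a chain of $O(1)$ neighbours: follow the edges of $G^*$, going around any cone point. Since the Dirichlet integral is conformally invariant, this proves the second estimate on the set where $\sum\pi_q=1$. Near a cone point, a chain of $O(1)$ neighbours encircles it and turns $F(q)$ into $-F(q)$. So $|F(q)|^2\le C\Ee(g)$ there, which handles the remaining region.

Finally, $F_++\eta_\partial^2F_-=0$ at every corner flanked by a boundary white face. This gives the third estimate.
\end{proof}

\subsection{The singular mode at a cone point}

\begin{lemma}\label{lem:cone}
Consider a bipartite isoradial graph in $\CC$ with unit rhombi of angles at least $\lambda$, such that $0$ is a dual vertex. There is a function $\varrho$ on white vertices, branching like $w^{-1/4}$, with $\sum_w\varrho(w)K_\Tt(w,b)=0$ for every $b$. The product $w^{1/4}\varrho(w)$ is bounded and tends to $1$ as $|w|\to\infty$, uniformly over such graphs.
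\end{lemma}

\begin{proof}
Define rational functions of $t$ by $e_0=1$ and
\[
e_x=(1+t(w-x))\,e_w,\qquad e_b=(1-t(b-x))\,e_x
\]
whenever the dual vertex $x$ is adjacent to $w$ or to $b$. This is consistent around each rhombus. If $xx'$ is dual to $wb$, then $e_{x'}-e_x=-t(x'-x)e_w$. Summing around $b$ gives $\sum_we_wK_\Tt(w,b)=0$. If moreover $\Re\, t(x'-x)\ge0$, then
\[
\Big|\frac{e_{x'}}{e_x}\Big|^2=1-\frac{2\Re\, t(x'-x)}{|1+t(w-x)|^2}\le\exp\Big(-\frac{2\Re\, t(x'-x)}{(1+|t|)^2}\Big).
\]

Let $y$ be a generic point of an edge $wb$, and let $t\in\bar y\,\RR_+$. The segment $[0,y]$ passes through faces with centres $0=x_0,\dots,x_n$. Each $x_{j+1}-x_j$ is the normal to the edge crossed, pointing forward, so the last bound applies at every step. The outer normal of the face $x_n$ at $y$ makes an angle at most $\pi/2$ with $y$, and at most $(\pi-\lambda)/2$ with $w-x_n$. So $|1+t(w-x_n)|\ge c(1+|t|)$. Multiplying these bounds,
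\begin{equation}\label{eq:exp}
|e_w(t)|\le\frac C{1+|t|}\exp\Big(-\frac{|w||t|}{(1+|t|)^2}\Big).
\end{equation}
By continuity, this holds whenever $\bar t$ lies in the sector spanned by an edge $wb$. Set
\[
\varrho(w)=\frac1{\Gamma(1/4)}\int_{\bar w\RR_+}t^{-3/4}e_w(t)\,dt=\frac{w^{-1/4}}{\Gamma(1/4)}\int_0^\infty s^{-3/4}e_w(s/w)\,ds .
\]
By \eqref{eq:exp}, for all neighbours $w$ of $b$ the ray can be turned to $\bar b\,\RR_+$. This proves the linear relation.

In the last integral, the range $s>|w|$ contributes $O(|w|^{-1/2})$. For $s\le|w|$ the integrand is at most $Cs^{-3/4}e^{-s/4}$. The path above has $O(|w|)$ steps, each contributing a factor $1-t(x_{j+1}-x_j)+O(t^2)$, so $e_w(s/w)\to e^{-s}$. Dominated convergence finishes the proof.
\end{proof}

\section{The Dirac operator on the limit surface}\label{sec:dirac}

It suffices to prove the convergence in Theorem~\ref{thm:main} along a further subsequence of any given subsequence. We may thus assume that the monodromy of $\eta_w$, the constants $\eta_\partial^2$, and the functions $\nu$ all converge. The limits satisfy \eqref{eq:shift}, with $d\nu=2\pi i\,\nu\psi_0$.

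Fix a fundamental domain made of finitely many triangles. Restriction to it identifies the $L^2$ sections, for every $k$ and for the limit, with one Hilbert space $\LL$. Let $\LL'$ be the space of pairs $\omega=(\omega_+,\omega_-)$ of $L^2$ forms of types $(0,1)$ and $(1,0)$, with the limit monodromy. For a continuous complex $1$-form $u$, put
\[
\cl(u)F=(u^{0,1}F_+,\,u^{1,0}F_-),\qquad \Dd_uF=\cl(u)F-(\dbar F_+,\,\partial F_-).
\]

The domain $\Dom$ of $\Dd_u$ is spanned by two kinds of sections:
\begin{itemize}
\item the $H^1$ sections with $F_++\eta_\partial^2F_-=0$ on $\partial\Sigma_0$;
\item the $2N$ \emph{singular sections} $(\chi_jz^{-1/2},0)$ and $(0,\chi_j\bar z^{-1/2})$, where $\chi_j$ is a smooth real cutoff equal to $1$ near $p_j$, with small support.
\end{itemize}
No nontrivial combination of singular sections is in $H^1$. Multiplication by a smooth function $\vphi$ preserves $\Dom$, and $[\vphi,\Dd_u]=\cl(d\vphi)$. The conjugation $F\mapsto(\bar F_-,\bar F_+)$ preserves $\Dom$ and exchanges $\Dd_u$ with $\Dd_{\bar u}$.

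Call $u$ \emph{regular} if $\Dd_u$ is injective. Put
\[
u_\circ=-\pi*\psi_0,\qquad u^*=2u_\circ-u,\qquad \langle F,\omega\rangle=\int\nu F_+\omega_+\wedge d\Tt-\bar\nu F_-\omega_-\wedge d\bar\Tt .
\]
The pairing is well defined by \eqref{eq:shift}.

\begin{lemma}\label{lem:green}
For $F,F'\in\Dom$ we have $\langle F',\Dd_uF\rangle=-\langle F,\Dd_{u^*}F'\rangle$. Some $u_1\in*\Hh$ is regular. If $\partial\Sigma_0\ne\varnothing$, then $u_\circ+it$ is regular for every $t\in*\Hh$.
\end{lemma}

\begin{proof}
We have $(u+u^*)^{0,1}=-\dbar\nu/\nu$ and $(u+u^*)^{1,0}=-\partial\bar\nu/\bar\nu$. Therefore
\[
\langle F',\Dd_uF\rangle+\langle F,\Dd_{u^*}F'\rangle=-\int d\big(\nu F_+F'_+\,d\Tt-\bar\nu F_-F'_-\,d\bar\Tt\big).
\]
Apply Stokes' formula. Suitable small circles around the cone points contribute $o(1)$, since $d\Tt=2z\,dz$ and $F,F'\in L^2$. On the boundary the form equals $2i\,\bar\eta_\partial^2F_+F_+'\Im(\nu\eta_\partial^2\,d\Tt)=0$. This proves the identity.

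In the bordered case, let $u=u_\circ+it$ and $\Dd_uF=0$. Then $u^*=\bar u$, so the same computation shows that $\nu F_+\bar F_-\,d\Tt$ is closed. On the boundary it equals $-|F_+|^2\nu\eta_\partial^2\,d\Tt\le0$. By Stokes' formula, $F$ vanishes on the boundary. Its components are holomorphic and antiholomorphic up to nonvanishing factors, so $F=0$.

In the closed case, let $u\in*\Hh$ and $\Dd_uF=0$. Then $F_+\exp(i\int*u)$ is holomorphic, and is $z^{-1/2}$ times a holomorphic function at each cone point. It is thus a holomorphic section of a line bundle of degree $N/2=\mathrm g-1$. Varying $u$ twists this bundle by an arbitrary unitary character. By (P), some $u$ forces $F_+=0$. By conjugation it also forces $F_-=0$.
\end{proof}

\section{Inverse Kasteleyn operator: convergence}\label{sec:inverse}

For a function $r$ on edges, let $A[r]$ be $A$ with $K(w,b)$ replaced by $K(w,b)r(wb)$. Regard $1$-forms as functions on edges, and put $A_u=A[e^u]$. Degrees are bounded and $\sum\eps^2\le C$. So, for $|r|\le1$,
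\begin{equation}\label{eq:norms}
\|A[\eps r]\|\le C,\qquad\|A[\eps^2r]\|\le C\delta^{1/2},\qquad\|A[\eps^3r]\|_2\le C\delta^{1/2}.
\end{equation}
In particular, $\|A_u-A\|$ is bounded for each $u$.

\begin{lemma}\label{lem:compact}
For large $k$, we have $\CC^W=X\oplus Y$ with $\dim Y=2N$. The component $g'\in X$ of any $g$ satisfies $\|Ig'\|_{H^1}\le C(\|g\|+\|Ag\|)$. If $\|g_k\|+\|Ag_k\|$ is bounded, then a subsequence of $Ig_k$ converges in $\LL$ to an element of $\Dom$.
\end{lemma}

\begin{proof}
Near $p_j$, let $\ell\asymp\delta$ be the side of the rhombi. Put
\[
y_j(w)=\chi_j(w)\,\bar\eta_w\,\ell^{-1/4}\varrho(z_k(w)^2/\ell),\qquad y_{N+j}=\bar y_j .
\]
These functions are single-valued. By \eqref{eq:gauge} and Lemma~\ref{lem:cone}, only the commutator $[\chi_j,A]=A[d\chi_j]$ contributes to $Ay_j$. So $\|Ay_j\|\le C$. Also $|Iy_j|\le C|z|^{-1/2}$, and by dominated convergence the $Iy_j$ converge in $\LL$ to the singular sections. Let $Y$ be the span of the $y_j$.

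We claim that, for large $k$, every $g=g'+\sum a_jy_j$ with $g'\in X$ satisfies
\[
|a|\le C(\|g\|+\|Ag\|).
\]
Otherwise there is a sequence with $|a|=1$ and $\|g\|+\|Ag\|\to0$. Along it $\|g'\|+\|Ag'\|$ is bounded, so $Ig'$ is bounded in $H^1$ by Lemmas~\ref{lem:energy} and~\ref{lem:interp}. But a subsequence of $Ig'$ converges to a nontrivial combination of singular sections, a contradiction.

The claim shows that the $y_j$ are independent modulo $X$, which gives the direct sum. It also bounds $\|g'\|+\|Ag'\|$. The remaining statements follow from Lemmas~\ref{lem:energy} and~\ref{lem:interp} and Rellich's theorem.
\end{proof}

\begin{lemma}\label{lem:consistent}
Let $u,v$ be continuous $1$-forms. Suppose that $Ig_k\to F\in\Dom$ and $Ig_k'\to F'$ in $\LL$, and that $\|A_ug_k-A[v]g_k'\|\to0$. Then $\Dd_uF=\cl(v)F'$.
\end{lemma}

\begin{proof}
Work in a small interior disc free of cone points. We first show that, for every continuous form $\alpha$ compactly supported there,
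\begin{equation}\label{eq:weak}
\sum_{wb}g_k(w)K(w,b)\bar\eta_b\,\alpha(wb)\longrightarrow\int F_+\,\alpha\wedge d\Tt .
\end{equation}
This step uses only that $Ig_k\to F$ in $\LL$.

The sum is bounded by $C\|g_k\|\,\|\alpha\|_\infty$. By density and Lemma~\ref{lem:interp}, we may therefore assume that $\alpha$ and $F$ are smooth and that $g_k(w)=\bar\eta_wF_+(w)+\eta_wF_-(w)$. By \eqref{eq:gauge}, the sum is then, up to $O(\delta)$,
\[
\sum_{wb}(\Tt(x_2)-\Tt(x_1))\,(F_+\alpha)(wb)+\sum_{wb}(\Oo(x_2)-\Oo(x_1))\,(F_-\alpha)(wb).
\]
Regroup by dual vertices and apply Stokes' formula in each face $x$ of $G$. This gives
\[
\sum_x\Tt(x)\int_xd(F_+\alpha)+\sum_x\Oo(x)\int_xd(F_-\alpha).
\]
The first term tends to $\int\Tt\,d(F_+\alpha)=\int F_+\alpha\wedge d\Tt$. The second tends to $0$ by (A2). This proves \eqref{eq:weak}.

Now pair $A_ug_k-A[v]g_k'$ with the bounded vector $\delta\,\Phi(b)\bar\eta_b$, where $\Phi$ is a test function in the disc. Since $\sum_bK(w,b)\bar\eta_b=0$, we may replace $\Phi(b)e^{u(wb)}$ by
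\[
\Phi(b)e^{u(wb)}-\Phi(w)=(d\Phi+\Phi u)(wb)+O(\delta^2).
\]
Then \eqref{eq:weak} gives $\int F_+(d\Phi+\Phi u)\wedge d\Tt=\int\Phi F'_+v\wedge d\Tt$. This is the first component of the claim. The second follows by conjugation.
\end{proof}

\begin{prop}\label{prop:inverse}
Let $u$ be regular. Then $\Dd_u$ has a bounded inverse $S_u:\LL'\to\LL$, and $A_u$ is invertible for large $k$. Both inverses satisfy $s_n\le Cn^{-1/2}$. For regular $u,u',u''$ and continuous $v,v',v''$,
\[
\Tr\big(A_u^{-1}A[v]\,A_{u'}^{-1}A[v']\,A_{u''}^{-1}A[v'']\big)\longrightarrow\Tr\big(S_u\cl(v)\,S_{u'}\cl(v')\,S_{u''}\cl(v'')\big).
\]
\end{prop}

\begin{proof}
If $\|g_k\|=1$ and $\|A_ug_k\|\to0$ along a subsequence, the last two lemmas produce a nonzero element of $\ker\Dd_u$. Since $|B|=|W|$, it follows that $A_u$ is invertible with $\|A_u^{-1}\|\le C$ for large $k$. By Lemma~\ref{lem:compact}, $IA_u^{-1}$ is a bounded map into $H^1$ plus a bounded map of rank $2N$. So $s_n(A_u^{-1})\le Cn^{-1/2}$ by (S).

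Let $\Pi_k$ be the orthogonal projection of $\LL$ onto the range of $I$. Sampling smooth sections shows that $\Pi_k\to1$ strongly. Put
\[
T_k=IA_u^{-1}A[v]\,I^{-1}\Pi_k .
\]
By the two lemmas and injectivity, $T_kF$ converges for every $F$ to the unique solution $TF\in\Dom$ of $\Dd_uTF=\cl(v)F$. The bound on singular values passes to strong limits.

Using a partition of unity, write any $\omega\in\LL'$ as a finite sum $\sum\cl(v_j)F_j$, with fixed $v_j$ and with $F_j$ depending boundedly and linearly on $\omega$. Hence $S_u$ exists, obeys the same bound on singular values, and $T=S_u\cl(v)$.

Let $P_n$ be finite-rank orthogonal projections increasing to $1$. By Lemma~\ref{lem:compact}, the $T_k$ map the unit ball into one compact set. So $\sup_k\|(1-P_n)T_k\|\to0$ as $n\to\infty$. With the bound on singular values, this gives $\sup_k\|(1-P_n)T_k\|_3\to0$, and the same holds for $T$. By H\"older's inequality, inserting $P_n$ before each of the three factors changes the trace by an amount that tends to $0$ uniformly in $k$. For fixed $n$, the resulting finite-dimensional traces converge.
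\end{proof}

\section{The determinant and its symmetries}\label{sec:det}

\subsection{Variation of the determinant}
Put $J_u(r)=\Tr(A_u^{-1}A[e^ur])$. For a $1$-form $v$, the number $J_u(v)$ is the derivative of $\log\det A_u$ in the direction $v$.

\begin{prop}\label{prop:trace}
Let $u$ and $u'=u+\beta$ be regular. For every $C^1$ form $v$, the difference $J_{u'}(v)-J_u(v)$ has a limit $\Delta(u,u';v)$. For $f\in C^1$ and smooth $\vphi$,
\begin{equation}\label{eq:Delta}
\Delta(u,u';f\,d\vphi)=\Tr\big(S_{u'}\cl(f\beta-df)\;S_u\cl(d\vphi)\;S_u\cl(\beta)\big).
\end{equation}
\end{prop}

\begin{proof}
Every $C^1$ form is a finite sum of forms $f\,d\vphi$, so it suffices to treat these. By Proposition~\ref{prop:inverse}, both inverses have squared Hilbert--Schmidt norm $O(\log\frac1\delta)$. By \eqref{eq:norms}, the trace of a product of bounded factors therefore tends to $0$ in either of two cases:
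\begin{itemize}
\item it contains two inverses and a factor $A[O(\eps^2)]$;
\item it contains one inverse and a factor $A[O(\eps^3)]$.
\end{itemize}
In particular, if $r=O(\eps^2)$, then
\[
J_{u'}(r)-J_u(r)=\Tr\big(A_{u'}^{-1}(A_u-A_{u'})A_u^{-1}A[e^{u'}r]\big)+\Tr\big(A_u^{-1}A[(e^{u'}-e^u)r]\big)\to0 .
\]
We may thus replace $f\,d\vphi$ by $r(wb)=f(b)(\vphi(b)-\vphi(w))$. For this $r$,
\[
J_u(r)=\sum_bf(b)\vphi(b)-\Tr(A_u^{-1}fA_u\vphi).
\]
With $U=A_u^{-1}A_{u'}$ we have the exact identity
\begin{equation}\label{eq:exact}
J_{u'}(r)-J_u(r)=\Tr\big(A_{u'}^{-1}(A_{u'}f-fA_u)\,[U,\vphi]\big).
\end{equation}
To check it, expand the right side and use cyclicity, noting that $\Tr(f[U,\vphi])=0$. Next,
\[
[U,\vphi]=A_u^{-1}[\vphi,A_u]\,A_u^{-1}(A_{u'}-A_u)+A_u^{-1}[A_{u'}-A_u,\vphi].
\]
Up to terms $A[O(\eps^2)]$, the four operators
\[
A_{u'}f-fA_u,\qquad[\vphi,A_u],\qquad A_{u'}-A_u,\qquad[A_{u'}-A_u,\vphi]
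\]
equal $A[f\beta-df]$, $A[d\vphi]$, $A[\beta]$ and $0$, respectively. Substitute into \eqref{eq:exact} and apply Proposition~\ref{prop:inverse}.
\end{proof}

Take the real regular form $u_1$ from Lemma~\ref{lem:green}, and normalize the determinant by
\[
Z_k(u)=e^{-J_{u_1}(u-u_1)}\,\frac{\det A_u}{\det A_{u_1}} .
\]

\begin{cor}\label{cor:Z}
On every finite-dimensional complex space $\Uu\ni u_1$ of $C^1$ forms, the regular forms are the complement of a proper analytic set. The functions $Z_k$ converge locally uniformly on $\Uu$ to an entire function $Z$. It does not vanish at regular forms, and $\partial_v\log Z(u)=\Delta(u_1,u;v)$ there.
\end{cor}

\begin{proof}
The irregular forms are the zeros of $\det_3(1+S_{u_1}\cl(u-u_1))$, which equals $1$ at $u_1$. So the regular set is open, dense and connected.

By the Neumann series, the bounds on $A_u^{-1}$ hold uniformly near each regular form. Hence the functions $\partial_v\log Z_k=J_u(v)-J_{u_1}(v)$ are locally bounded on the regular set, for large $k$. By Vitali's theorem they converge there locally uniformly. Integrating from $u_1$, we see that $Z_k$ converges there to a nowhere vanishing function.

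Every other point is the centre of a complex disc whose boundary is regular. The maximum principle on nearby parallel discs extends the convergence to all of $\Uu$.
\end{proof}

\subsection{Gauge transformations}

\begin{prop}\label{prop:ward}
Let $\gamma:\Sigma_0\to\TT$ be smooth, with $\gamma=1$ on $\partial\Sigma_0$. Put $m=d\gamma/(2\pi i\gamma)$. There is a constant $C_m\ne0$ such that, for all smooth $u$,
\begin{equation}\label{eq:ward}
Z(u+\pi im+\pi*m)=C_m\,e^{-\int u\wedge m}\,Z(u).
\end{equation}
\end{prop}

\begin{proof}
Put $\beta=\dbar\gamma/\gamma=\pi im+\pi*m$ and $R=\operatorname{diag}(\gamma,1)$. Then $R$ preserves $\Dom$, and $\Dd_{u+\beta}=R\Dd_uR^{-1}$. So $u+\beta$ is regular whenever $u$ is. By Corollary~\ref{cor:Z}, it suffices to prove that, for smooth regular $u$ and smooth $v$,
\begin{equation}\label{eq:anomaly}
\Delta(u,u+\beta;v)=-\int v\wedge m .
\end{equation}

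\emph{Reductions.} Since $A_{u+2\pi im}=\gamma A_u\gamma^{-1}$, we have $J_{u+2\pi im}=J_u$. Also, $K$ is real and $\bar\beta=\beta-2\pi im$. Hence
\[
\Delta(u,u+\beta;\bar v)=\overline{\Delta(\bar u,\bar u+\beta;v)} .
\]
We may therefore take $v=f\,dz$, with $f$ compactly supported in a coordinate disc or boundary half-disc.

On that chart, choose a logarithm of $\gamma$ that vanishes on the boundary arc, if there is one. Cutting it off, we factor $\gamma=\gamma_1\gamma_2$, where $\gamma_1-1$ is compactly supported in the chart and $\gamma_2=1$ near $\supp f$. Both sides of \eqref{eq:anomaly} add up under successive gauge transformations, so we may treat each factor separately. For either factor, a suitable cutoff of $z$ gives a smooth function $\vphi$ with
\[
\vphi=z\ \text{ near }\supp f,\qquad(\gamma-1)\dbar\vphi=0\ \text{ everywhere}.
\]

\emph{The trace.} Write $S=S_u$ and $S'=S_{u+\beta}=RSR^{-1}$. We have
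\[
S\cl(\beta)S'=S-S',\qquad\cl(d\vphi)R=\cl(d\vphi),\qquad S\cl(d\vphi)S=S\vphi-\vphi S .
\]
Move the first factor of \eqref{eq:Delta} to the end and use these identities in turn. We find that $\Delta(u,u+\beta;v)$ is the trace of the trace-class operator
\[
T=(S\vphi-\vphi S)(1-R^{-1})\,\cl(f\beta-df).
\]
This operator kills the second component, so only the block $S_{++}$ matters.

In a small interior disc free of cone points, write $u^{0,1}=\dbar\vartheta$. The relations $\Dd_uS=1$ and $S\Dd_u=1$, together with Weyl's lemma, show that $S_{++}$ has kernel
\[
e^{\vartheta(z)-\vartheta(z')}\Big(\frac1{\pi(z'-z)}+\text{a holomorphic function of }(z,z')\Big).
\]
So, near $\supp f$, the kernel of $(S\vphi-\vphi S)_{++}$ in such a disc is smooth and equals $1/\pi$ on the diagonal.

Take a locally finite partition $\sum\zeta_j^2=1$ of the punctured interior, subordinate to such discs. Since $T$ is trace class, $\Tr T=\sum\Tr(\zeta_jT\zeta_j)$. Each term is the integral of a smooth kernel over the diagonal. Therefore
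\[
\Tr T=\frac1\pi\int(1-\gamma^{-1})\Big(f\frac{\gamma_{\bar z}}\gamma-f_{\bar z}\Big)d^2z=\frac1\pi\int f\frac{\gamma_{\bar z}}\gamma\,d^2z=-\int v\wedge m .
\]
The middle step is an integration by parts. It has no boundary term because $\gamma=1$ on $\partial\Sigma_0$.
\end{proof}

\subsection{Reflection}

\begin{lemma}\label{lem:reflection}
If $u$ and $u^*$ are smooth and regular, then the Hessians of $\log Z$ at $u$ and at $u^*$ agree on smooth forms.
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:Delta} at $\beta=0$. The Hessian is
\[
H_u(v,f\,d\vphi)=-\Tr\big(S_u\cl(df)\,S_u\cl(d\vphi)\,S_u\cl(v)\big).
\]
By Lemma~\ref{lem:green}, the transpose of $S_u\cl(v)$ under $\langle\cdot,\cdot\rangle$ is $-\cl(v)S_{u^*}$. Mutually transposed trace-class operators have equal traces. Indeed, the pairing is perfect outside small discs around the cone points, so we may compress both operators there and then shrink the discs.

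Transposition reverses the three factors and changes the sign. Hence $H_u(v,f\,d\vphi)=-H_{u^*}(v,\vphi\,df)$. Finally, $J_u$ of an exact form does not depend on $u$, so $H_{u^*}(v,d(f\vphi))=0$. The lemma follows.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: removing the signs.} Put
\[
M(u)=\sum_{wb\in D}u(wb)-J_{u_1}(u).
\]
This is a real functional, and it differs from $M^\fl$ by a deterministic one. It vanishes on exact forms $df$, since both terms equal $\sum_bf(b)-\sum_wf(w)$. So there is a random $\Psi\in\Hh$ with $M(t)=\int t\wedge\Psi$ for all closed $t$.

Two covers differ by an integer cycle, so $\Psi\in\mu_k+\Lambda$ for a deterministic $\mu_k$. Passing to a subsequence, we may assume that $\mu_k\to\mu$. Covers with the same $\Psi$ are homologous, so by (K) they enter $\det A$ with the same sign. In the bordered case, apply (K) after completing both by one fixed cover of the rest of $G$. Hence
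\[
Z_k(u)=c_k\,\EE\big[\varsigma_k(\Psi)e^{M(u)}\big],\qquad c_k>0,\quad\varsigma_k=\pm1 .
\]

For $n\in\Lambda$, let $a^k_n(u)$ be the contribution of the event $\Psi=\mu_k+n$. It is the average of $Z_k(u+it)e^{-i\int t\wedge(\mu_k+n)}$ over the torus $*\Hh/2\pi\Lambda^*$. By Corollary~\ref{cor:Z}, it is bounded uniformly in $k$ and $n$, locally in $u$. It also converges; call the limit $a_\psi(u)$, where $\psi=\mu+n$.

For closed $t$ we have $a^k_n(u+t)=a_n^k(u)e^{\int t\wedge(\mu_k+n)}$. Taking $t=-*n/\|n\|$ gives $|a_n^k(u)|\le C(u)e^{-\|n\|}$. We may therefore pass to the limit in sums over $n$:
\begin{equation}\label{eq:sectors}
Z(u)=\sum_{\psi\in\mu+\Lambda}a_\psi(u),\qquad a_\psi(u+t)=a_\psi(u)e^{\int t\wedge\psi}\quad\text{for closed }t.
\end{equation}
Likewise, for every real $C^1$ form $u$,
\begin{equation}\label{eq:positive}
c_k\,\EE e^{M(u)}=\sum_n|a_n^k(u)|\longrightarrow\sum_\psi|a_\psi(u)|<\infty .
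\end{equation}

\emph{Step 2: the law, up to its shift.} Write $a_\psi=a_\psi(0)\in\RR$. In \eqref{eq:ward} put $u=it$ with $t\in*\Hh$, and compare coefficients using \eqref{eq:sectors}. We do this for two kinds of $m$.

First take $m=df$, where $f$ is real and vanishes on the boundary. We get
\[
a_\psi(\pi*df)=C_{df}\,a_\psi .
\]
The constant $C_{df}=Z(u_1+\pi*df)e^{\int u_1\wedge df}$ is real and nonzero. It is continuous on finite-dimensional spaces of $f$ and equals $1$ at $f=0$, so it is positive. Applying \eqref{eq:ward} twice gives $C_{df+df'}=C_{df}C_{df'}e^{\pi(df,df')}$. Thus
\[
\log C_{df}=\tfrac\pi2\|df\|^2+l(df)
\]
for a real linear functional $l$.

By solving a Poisson equation, we can write every smooth real form as $u=t+\pi*df$, with $t$ closed and $f$ as above. Then
\begin{equation}\label{eq:scalar}
a_\psi(u)=a_\psi\exp\Big(\int t\wedge\psi+\frac\pi2\|df\|^2+l(df)\Big).
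\end{equation}
Since $Z(u_1)=1$, not all $a_\psi$ vanish.

Next take $m\in\Lambda$. We get
\begin{equation}\label{eq:recursion}
C_m\,a_{\psi+m}=e^{\pi i\int m\wedge\psi-\pi(m,\psi)}\,a_\psi .
\end{equation}
So no $a_\psi$ vanishes, and the increments of $\log|a_\psi|+\frac\pi2\|\psi\|^2$ do not depend on $\psi$. This function is therefore affine on $\mu+\Lambda$. Hence, for some $\kappa\in\Hh$,
\begin{equation}\label{eq:gauss}
|a_\psi|=\mathrm{const}\cdot e^{-\frac\pi2\|\psi-\kappa\|^2}.
\end{equation}

Divide \eqref{eq:positive} by its value at $u=0$, and insert \eqref{eq:scalar} and \eqref{eq:gauss}. For $u=t+\pi*df$ we obtain
\[
\EE e^{M(u)}\longrightarrow e^{l(df)+\int t\wedge\kappa}\cdot e^{\frac\pi2\|df\|^2}\cdot\frac{\sum_{\psi\in\mu-\kappa+\Lambda}e^{\int t\wedge\psi-\frac\pi2\|\psi\|^2}}{\sum_{\psi\in\mu-\kappa+\Lambda}e^{-\frac\pi2\|\psi\|^2}} .
\]
The last two factors form the Laplace transform of the compactified free field with shift $\mu-\kappa$. The first is a deterministic translation. The convergence holds for all real multiples of $u$, so the means converge too. Centering gives the limit claimed in the theorem, with shift $\mu-\kappa$.

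\emph{Step 3: the shift.} We must show that $\xi=\mu-\kappa-\psi_0$ lies in $\Lambda$. For $t\in*\Hh\otimes\CC$, put
\[
\Theta(t)=Z(u_\circ+t)\,e^{-\int t\wedge(\kappa+\psi_0)}=\sum_{x\in\xi+\Lambda}b_x\,e^{\int t\wedge x}.
\]
Here $b_{\psi-\kappa-\psi_0}=a_\psi e^{\pi(\psi,\psi_0)}$. So $b_x$ is real, and $|b_x|=\mathrm{const}\cdot e^{-\frac\pi2\|x\|^2}$.

By Lemma~\ref{lem:reflection}, $\log(\Theta(-t)/\Theta(t))$ has zero Hessian on a nonempty open set. Hence $\Theta(-t)=\varepsilon e^{\int t\wedge y}\Theta(t)$ for some $\varepsilon\in\CC$ and $y\in\Hh\otimes\CC$. For imaginary $t$ we have $\Theta(-t)=\overline{\Theta(t)}$, so $|\varepsilon|=1$ and $y$ is real. Comparing coefficients gives $b_{-x-y}=\varepsilon b_x$. Thus $\|x+y\|=\|x\|$ on $\xi+\Lambda$, which forces $y=0$. We conclude that
\begin{equation}\label{eq:parity}
2\xi\in\Lambda,\qquad b_{-x}=\varepsilon b_x,\qquad\varepsilon=\pm1 .
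\end{equation}

Suppose that $\partial\Sigma_0\ne\varnothing$ and $\xi\notin\Lambda$. Choose $t\in\Lambda^*$ with $\int t\wedge\xi\in\frac12+\ZZ$. By \eqref{eq:parity}, the function $s\mapsto\Theta(2\pi ist)$ is either real or purely imaginary on $[0,1]$. It takes opposite values at $0$ and $1$, so it has a zero. This contradicts Lemma~\ref{lem:green} and Corollary~\ref{cor:Z}.

Suppose instead that $\partial\Sigma_0=\varnothing$. For $n\in\Lambda$ put $\varsigma(n)=\sgn b_{\xi+n}$. By \eqref{eq:recursion},
\[
\varsigma(n+m)\,\varsigma(n)=\varsigma(m)\,\varsigma(0)\,(-1)^{\int m\wedge n}.
\]
The right side is unchanged under $n\mapsto n+m$, so $\varsigma$ is $2\Lambda$-periodic. For $m=2\xi$, \eqref{eq:parity} then gives $\varsigma(n+m)=\varsigma(-n-m)=\varepsilon\varsigma(n)$. Hence $\int m\wedge n$ is even for every $n\in\Lambda$. The intersection form is unimodular, so $m\in2\Lambda$, that is, $\xi\in\Lambda$.

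\emph{Step 4: second moments.} By \eqref{eq:positive}, $\EE e^{\pm M(u)}$ is bounded along our subsequence, for every real $C^1$ form $u$. So the variance of $M(u)$ is bounded along it. We started from an arbitrary subsequence, hence $\sup_k\EE|M_k^\fl(u)|^2<\infty$ for each such $u$. The uniform boundedness principle on $C^1$ completes the proof.\qed

\subsection{Proof of Theorem A}\label{sec:dict}
It remains to match conventions. The symbols $\alpha_0,\alpha_G,\alpha_1,\omega_0$ below are those of \cite[Section~2]{Bas23}.

\emph{Test forms.} In \cite{Bas23}, a form $u$ is moved to $\Sigma^k$ by keeping its two Hodge potentials and the cohomology class of its harmonic part. The Hodge stars converge in $C^1$. Harmonic representatives of a fixed class minimize energy, so they are bounded in $L^2$, and they converge in $C^1$ by normal families. Hence $u^k\to u$ in $C^1$. The second-moment bound lets us replace $u^k$ by $u$, and joint convergence follows by linearity.

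In the bordered case both fields are odd under $\sigma$. Testing against $u$ on $\Sigma$ is then the same as testing against $u+\sigma^*u$ on $\Sigma_0$. The odd integer classes with even periods on symmetric loops are exactly $\Lambda$.

\emph{The shift.} The Kasteleyn matrix of \cite[Section~2.4]{Bas23} is
\[
\pm\,e^{i\Im\int^w(\alpha_0-2\alpha_G)}\,K_\Tt(w,b)\,e^{i\Im\int^b(\alpha_0+2\alpha_G)} .
\]
The form $\alpha_G$ is chosen there so that a single-valued unimodular gauge $\tilde\eta$ makes this matrix real, with $\tilde\eta_w^2=-1$ on the boundary. Take the resulting real matrix as $K$. Since $\omega_0=e^{2i\Im\int\alpha_0}d\Tt$, comparison with \eqref{eq:gauge} gives
\[
e^{4i\Im\int^w\alpha_G}\;\eta_w^2\,d\Tt=\tilde\eta_w^2\,\omega_0(w).
\]
The right side is single-valued. Along the boundary, $\Im\alpha_G$ vanishes and $\omega_0$ is real. By the normalization \cite[(2.5)]{Bas23}, a simple path meeting two boundary components perpendicularly has $\omega_0$-winding $\pi$ modulo $2\pi$. So $\omega_0$ has the same sign on all oriented boundary components.

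Therefore \eqref{eq:shift} holds with $\psi_G=2\pi^{-1}\Im\alpha_G$. These classes converge to that of $2\pi^{-1}\Im\alpha_1$, which is the shift of $\m^{2\alpha_1}$. Theorem~\ref{thm:main} now gives Theorem~A.\qed

\medskip
For the Temperleyan graphs of \cite[Section~2.5.3]{Bas23}, the shift can be read off directly. Their white faces are rectangles, so $\eta_b^2$ takes one value on primal vertices and the opposite value on dual vertices. Hence $\eta_w^2(d\Tt)^2$ is single-valued and has constant argument along the boundary. So \eqref{eq:shift} holds with $\nu$ proportional to $d\Tt/\omega_0$. The shift is thus $-\pi^{-1}\Im\alpha_0$, as stated in \cite[Theorems~A and~3]{Bas23}.

\begin{thebibliography}{KLRR22}

\bibitem[Bas23]{Bas23} M.~Basok, \emph{Dimers on Riemann surfaces and compactified free field}, arXiv:2309.14522.

\bibitem[Bas25]{Bas25} M.~Basok, \emph{Kenyon's identities for the height function and compactified free field in the dimer model}, arXiv:2511.03804.

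\bibitem[BLR19]{BLR1} N.~Berestycki, B.~Laslier, G.~Ray, \emph{Dimers on Riemann surfaces I: Temperleyan forests}, arXiv:1908.00832.

\bibitem[BLR22]{BLR2} N.~Berestycki, B.~Laslier, G.~Ray, \emph{Dimers on Riemann surfaces II: conformal invariance and scaling limit}, arXiv:2207.09875.

\bibitem[BdT09]{BdT09} C.~Boutillier, B.~de Tili\`ere, \emph{Loop statistics in the toroidal honeycomb dimer model}, Ann. Probab. 37 (2009).

\bibitem[CD26]{CD26} D.~Chelkak, Z.~Deiman, \emph{Domino tilings of black-and-white Temperleyan cylinders}, arXiv:2601.13332.

\bibitem[CLR23]{CLR23} D.~Chelkak, B.~Laslier, M.~Russkikh, \emph{Dimer model and holomorphic functions on t-embeddings of planar graphs}, Proc. Lond. Math. Soc. 126 (2023); arXiv:2001.11871.

\bibitem[CR07]{CR07} D.~Cimasoni, N.~Reshetikhin, \emph{Dimers on surface graphs and spin structures. I}, Comm. Math. Phys. 275 (2007); arXiv:math-ph/0608070.

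\bibitem[Con85]{Con85} A.~Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES 62 (1985), 41--144.

\bibitem[DFS90]{DFS90} D.~Dobkin, S.~Friedman, K.~Supowit, \emph{Delaunay graphs are almost as good as complete graphs}, Discrete Comput. Geom. 5 (1990).

\bibitem[Dub15]{Dub15} J.~Dub\'edat, \emph{Dimers and families of Cauchy--Riemann operators I}, J. Amer. Math. Soc. 28 (2015).

\bibitem[GH78]{GH} P.~Griffiths, J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[Ken00]{Ken00} R.~Kenyon, \emph{Conformal invariance of domino tiling}, Ann. Probab. 28 (2000).

\bibitem[Ken01]{Ken01} R.~Kenyon, \emph{Dominos and the Gaussian free field}, Ann. Probab. 29 (2001).

\bibitem[Ken02]{Ken02} R.~Kenyon, \emph{The Laplacian and Dirac operators on critical planar graphs}, Invent. Math. 150 (2002).

\bibitem[KLRR22]{KLRR22} R.~Kenyon, W.~Y.~Lam, S.~Ramassamy, M.~Russkikh, \emph{Dimers and circle patterns}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

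\bibitem[Li26]{Li26} Z.~Li, \emph{Double-dimer loops on isoradial double graphs in simply and multiply connected domains}, arXiv:2612.46565.

\bibitem[Mer08]{Mer08} C.~Mercat, \emph{Discrete Riemann surfaces}, arXiv:0802.1612.

\bibitem[Nic25]{Nic25} M.~Nicoletti, \emph{Temperleyan domino tilings with holes}, arXiv:2503.12082.

\bibitem[Qui85]{Qui85} D.~Quillen, \emph{Determinants of Cauchy--Riemann operators over a Riemann surface}, Funct. Anal. Appl. 19 (1985).

\bibitem[Sim05]{Sim05} B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
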